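\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Near misses and illumination]{Near misses and illumination in polygonal billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in any polygon, rational or not, almost every light source illuminates every point with which it exchanges a definite proportion of near misses. This reduces Straus's illumination problem to two statistical estimates on the billiard flow, which we do not prove for irrational polygons.
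\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and results}
The illumination problem goes back to Straus in the early 1950s and was popularized by Klee \cite{Kl}: does every polygonal room with mirrored walls contain a point from which a candle lights the whole room? When the angles are rational multiples of $\pi$ the answer is yes \cite{LMW,Wo}. The proof rests on the theorem of Eskin-Mirzakhani-Mohammadi on $GL(2,\bR)$ orbit closures, which has no analogue when some angle is irrational.

Ergodic theory can show that trajectories come close to a point. Illumination requires a trajectory that hits the point exactly, and it requires this for uncountably many targets at once. Here we give a way to pass from approximate hits to exact ones, with no assumption on the angles.

Roughly speaking, $x$ \emph{nearly illuminates} $y$ if a definite proportion of the beams through $x$ of length $T$ and width comparable to $1/T$ pass within $O(1/T)$ of $y$, in two different directions. See Definition \ref{D:near}.

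\begin{thm}\label{T:near}
Let $P$ be any polygon. Almost every $x\in P$ illuminates every $y$ such that $x$ and $y$ nearly illuminate each other.
\end{thm}

Near illumination follows from two properties of the flow, each of which concerns one point at a time and ignores sets of trajectories of small measure. The first says that a positive proportion of beams of definite area pass over a given point. The second says that a typical trajectory reaches a disc of radius $r$ in time $O(1/r)$, and does so in two directions. We call them \emph{wide beams} and \emph{fast hitting}; see Definition \ref{D:hyp}.

\begin{thm}\label{T:Straus}
In a polygon with wide beams and fast hitting, almost every point illuminates the whole interior, and every interior point illuminates all but countably many interior points.
\end{thm}

This falls short of a solution of Straus's problem. Theorem \ref{T:near} is unconditional, but we have not verified the hypotheses of Theorem \ref{T:Straus} for any irrational polygon. For rational polygons see Remark \ref{R:rational}.

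\subsection{Terminology}
Trajectories stop at the vertices of $P$. Two interior points \emph{illuminate} each other if they lie on a common trajectory, and otherwise they form a \emph{dark pair}. We write $m$ for the product of area and angle on unit tangent vectors.

Let $S$ be the flat surface obtained by doubling $P$ and deleting the vertices, and regard $P$ as one of its two faces. Given a rational number $\varepsilon>0$ and a scale $r=2^{-k}$, set
$$T=\varepsilon/r,\qquad R=(-4T,4T)\times(-100r,100r).$$
A unit vector $v$ on $P$ is \emph{clear} if there is an orientation preserving local isometry $R\to S$ taking the vector $(1,0)$ at the origin to $v$. Composing it with the folding map gives $D_v:R\to P$. The \emph{track} of $v$ is the trajectory $D_v(s,0)$, $|s|\le T$. Since $R$ is convex,
\begin{equation}\label{E:convex}
\text{any two interior points of $P$ in $D_v(R)$ illuminate each other.}
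\end{equation}
A trajectory \emph{$K$-crosses} a disc if it passes through the disc along two lines that make an angle of at least $1/K$.

\begin{defn}\label{D:near}
Let $x,y$ be interior points. We say that $x$ \emph{nearly illuminates} $y$ if there are positive rational constants $\varepsilon,c,K,k_0$ such that the following holds for all $r=2^{-k}$ with $k\ge k_0$. The clear vectors whose track meets $B(x,r)$ and $K$-crosses $B(y,Kr)$ have measure at least $c$.
\end{defn}

\begin{defn}\label{D:hyp}
$P$ has \emph{wide beams} if for every interior point $x$ there are $\varepsilon,c>0$ such that, for all small $r=2^{-k}$, the clear vectors whose track meets $B(x,r)$ have measure at least $c$.

$P$ has \emph{fast hitting} if for every interior point $y$ and every $\eta>0$ there is a $C$ such that, for all small $r$, all vectors outside a set of measure $\eta$ have a trajectory that $C$-crosses $B(y,r)$ by time $C/r$.
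\end{defn}

\subsection{Outline of proof}
The main work goes into the following statement.

\begin{thm}\label{T:graph}
There is no measurable map $x\mapsto y(x)$, defined on a subset of $P$ of positive area, such that for all $x$ the points $x$ and $y(x)$ form a dark pair and nearly illuminate each other.
\end{thm}

Such a map might be discontinuous at every scale. We restrict it to a segment $\sigma$. An energy estimate shows that $y(\sigma)$ is one dimensional, and the beams containing $\sigma$ supply many lines that come close to $y(\sigma)$ and miss it. The key step, Proposition \ref{P:lines}, shows that the projections of $y(\sigma)$ must then have holes in a definite proportion of directions and scales. This is incompatible with a local form of Marstrand's projection theorem.

\begin{proof}[Proof of Theorems \ref{T:near} and \ref{T:Straus} from Theorem \ref{T:graph}]
The dark pairs that nearly illuminate each other form a Borel set. By the Jankov-von Neumann theorem \cite[Theorem 18.1]{Ke}, its projection to the first factor is Lebesgue measurable and admits a measurable section. Theorem \ref{T:graph} shows that this projection is null, which is Theorem \ref{T:near}.

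Now suppose $P$ has wide beams and fast hitting, and let $x,y$ be interior points. Take $\varepsilon,c$ for $x$, and take $C$ for $y$ with $\eta=c/2$. Outside a set of measure $c/2$, trajectories $C$-cross $B(y,Cr/\varepsilon)$ by time $T$. Hence $x$ nearly illuminates $y$. The first claim of Theorem \ref{T:Straus} thus follows from Theorem \ref{T:near}. For the second, Lemma \ref{L:cover} below shows that, for each of the countably many choices of constants, $x$ leaves only finitely many points dark in any compact subset of the interior.
\end{proof}

\subsection{Context}
The problem has a long history, and we mention only the work closest to ours.

\head{Dark points.} Penrose found a room with curved walls that cannot be lit from any point \cite{Pe}. Tokarsky found polygons containing a dark pair \cite{To}, so one cannot expect every source to light the whole room.

\head{Rational polygons.} Hubert-Schmoll-Troubetzkoy studied illumination on translation surfaces with large affine groups \cite{HST}. Using \cite{EM,EMM}, Leli\`evre-Monteil-Weiss showed that a source in a rational polygon leaves finitely many points dark \cite{LMW}, and Wolecki showed that there are only finitely many dark pairs \cite{Wo}. These conclusions are stronger than ours. Our method makes no use of moduli spaces.

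\head{Irrational polygons.} Recent preprints establish ergodicity for triangles with an irrational angle \cite{OA} and the existence of a periodic orbit in every polygon \cite{Fo2}. We do not use them. Neither gives information at the scale $1/T$ that appears in Definition \ref{D:hyp}.

\head{Related techniques.} Lemma \ref{L:energy} is a relative of the gradient estimates for angular Fourier modes on flat surfaces, which go back to Forni \cite{Fo1}; compare \cite{OA}. The test function in Lemma \ref{L:gaps} is a quantitative form of the fact that a nonzero Nevanlinna measure in two variables cannot vanish on a cross of two coordinate strips \cite{LN}. Lemma \ref{L:porous} combines Kaufman's proof of the projection theorem \cite{Ka} with the entropy approach to porosity \cite{SSS}. The wide beam condition resembles Boshernitzan's condition for interval exchanges \cite{Bo}.

\section{Background}

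We collect three estimates. We write $A\lesssim B$ if $A\le CB$ for a constant $C$ that depends only on the data declared fixed, and in particular not on the scale.

\subsection{The energy of a family of beams}
Fix $\varepsilon$. Fix a smooth function $b$ with compact support in $(-4,4)\times(-100,100)$, and a smooth function $h$ with compact support in $\operatorname{int}(P)\times S^1$. For clear $v$, let $\theta_v(s,t)$ be the direction of $\partial_sD_v(s,t)$.

\begin{lem}\label{L:energy}
Let $\cA$ be a measurable set of clear vectors, and set
$$F(z)=\int_{\cA}\ \sum_{D_v(s,t)=z} b(s/T,t/r)\,h(z,\theta_v(s,t))\,dm(v).$$
Then $\int_P |F|^2+|\nabla F|^2\lesssim m(\cA)$ for all small $r$.
\end{lem}

\begin{proof}
Write $b_r(s,t)=b(s/T,t/r)$, and let $\tilde D_v:R\to S$ be the lift of $D_v$. For an integer $n$, consider the section
$$B_v(z)=\sum_{\tilde D_v(\zeta)=z} b_r(\zeta)\,\big(\partial_s\tilde D_v(\zeta)\big)^{\otimes n}$$
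of the flat unitary line bundle $TS^{\otimes n}$. Expand $h$ in a Fourier series in $\theta$ and add the contributions of the two faces of $S$. This reduces the lemma to the same bound for $\int_\cA B_v\,dm$, uniformly in $n$.

Suppose $\tilde D_v(\zeta)=\tilde D_{v'}(\zeta')$. There is a unique orientation preserving isometry $g$ of the plane with $g\zeta'=\zeta$ and $\tilde D_{v'}=\tilde D_v\circ g$ near $\zeta'$. This identity persists on the convex set $R\cap g^{-1}R$. Hence
$$|\langle\nabla B_v,\nabla B_{v'}\rangle|\le\sum_g|q(g)|,\qquad q(g)=\int_{\bR^2}\nabla b_r\cdot\nabla(b_r\circ g^{-1}),$$
where the sum is over the isometries that arise in this way. For fixed $v$, the isometry $g$ determines $v'$, and the map $g\mapsto v'$ locally takes Haar measure to $m$. Therefore
$$\Big\|\nabla\int_\cA B_v\,dm\Big\|_2^2\le m(\cA)\int|q(g)|\,dg .$$

Let $\varphi$ be the rotation angle of $g$ and let $e=|\sin\varphi|$. For given $\varphi$, the translation parts for which $q(g)\ne0$ have area $O(T(r+Te))$. If $e\le r/T$ we use $|q|\le\|\nabla b_r\|_2^2\lesssim T/r$, and these $g$ contribute $O(Tr)=O(1)$.

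If $e>r/T$ we use Plancherel's theorem. Let $\xi_1,\xi_1'$ be the components of the frequency $\xi$ along the axes of $R$ and $gR$. Then $|\xi|\le(|\xi_1|+|\xi_1'|)/e$ and $d\xi=d\xi_1d\xi_1'/e$. Also $|\hat b_r(\xi)|\lesssim(1+T|\xi_1|)^{-4}$. So $|q|\lesssim T^{-4}e^{-3}$, and these $g$ contribute
$$O\Big(T^{-2}\int_{r/T}^\infty e^{-2}\,de\Big)=O(1).$$

The bound without the gradient is proved in the same way. In that case $\int|q|\,dg\le2\pi\|b_r\|_1^2\lesssim1$.
\end{proof}

\subsection{Covering dark points}
Fix constants as in Definition \ref{D:near}, and fix a compact subset of the interior of $P$. Let $\mathcal D$ be the set of dark pairs $(x,y)$ in this compact set such that $x$ nearly illuminates $y$ with these constants.

\begin{lem}\label{L:cover}
For every disc $B(x_0,r)$, the set
$$\{y:(x,y)\in\mathcal D\text{ for some }x\in B(x_0,r)\}$$
is covered by $O(1)$ discs of radius $r$.
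\end{lem}

\begin{proof}
We may assume that $r=2^{-k}$ is small. Let $\cA$ consist of the clear vectors whose track meets $B(x_0,2r)$. Take $b\ge0$ equal to $1$ on $[-2,2]\times[-1,1]$ and supported in $[-3,3]\times[-2,2]$. Take $h\ge0$ equal to $1$ over a neighborhood of the compact set, and let $F$ be as in Lemma \ref{L:energy}.

Let $(x,y)\in\mathcal D$ with $x\in B(x_0,r)$. For all $v\in\cA$ we have $x\in D_v(R)$, so $y\notin D_v(R)$ by \eqref{E:convex}. Thus $F=0$ on $B(y,r)$. On the other hand, the integral of $F$ over $B(y,(K+1)r)$ is at least $c\pi r^2$. By the Poincar\'e inequality, the integral of $|\nabla F|^2$ over this disc is $\gtrsim1$. By Lemma \ref{L:energy}, only $O(1)$ such discs can be pairwise disjoint.
\end{proof}

\subsection{Porosity of projections}
We use coordinates $(p,u)$ on the plane and write $\pi_\tau(p,u)=u-\tau p$. Fix $C$ and $K$. Let $\mu$ be a measure on a compact set $Z$ such that $\mu(B(z,s))\le Cs$ for all discs, and such that $Z$ is covered by $C/s$ discs of radius $s$ for all $s\le1$.

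Let $Z(n,k,\tau)$ be the set of $y\in Z$ such that the $K2^{-k}$ neighborhood of $\pi_\tau(y)$ contains an interval of length $2^{-k-1}$ disjoint from $\pi_\tau(Z\cap B(y,2^{n-k}))$.

\begin{lem}\label{L:porous}
For $2\le n\le k_1$,
$$\sum_{k=n}^{k_1}\int_{-3}^3\mu(Z(n,k,\tau))\,d\tau\lesssim k_1\,\frac{\log n}{n}.$$
\end{lem}

\begin{proof}
Let $Q$ be a dyadic square of side $2^{-l}$. Dilate $Q$ to a unit square, and let $\nu$ be the image of $2^l\mu|_Q$. Then $\nu(B(z,s))\le Cs$.

Choose an integer $e\geq 0$ with $2^e\ge4K$, and translate the dyadic grid of $\bR$ by a uniformly random element of $[0,2^e]$. Let $f_j$ be the density obtained by averaging $(\pi_\tau)_*\nu$ over the grid intervals of length $2^{-j}$, and let $H_j=\int f_j\log f_j$. The sequence $H_j$ is nondecreasing, and $H_{-e}\ge-O(1)$. We have
$$\int_{-3}^3\int f_{n+1}^2\,d\tau\lesssim\iint\min\big(2^n,|y-y'|^{-1}\big)\,d\nu\,d\nu\lesssim n .$$
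Two applications of Jensen's inequality give $\int_{-3}^3H_{n+1}\,d\tau\lesssim\log n$.

Let $0\le j<n$ and $y\in Q\cap Z(n,l+j,\tau)$. Note that $Q\subset B(y,2^{n-l-j})$. After dilation, with probability at least $1/2$ the grid interval of length $2^{e-j}$ containing the projection of $y$ also contains a grid interval of length $2^{-j-2}$ and zero mass. Any grid interval of length $2^{e-j}$ with this property contributes at least $2^{-e-2}$ times its mass to $H_{j+2}-H_{j-e}$, and all other contributions are nonnegative. Summing over $j$ and averaging over the grid, we get
$$\sum_{j=0}^{n-1}\int_{-3}^3\mu(Q\cap Z(n,l+j,\tau))\,d\tau\lesssim2^{-l}\log n .$$
Now sum over the $O(2^l)$ squares $Q$ that meet $Z$, and over $0\le l\le k_1$. Each $k\in[n,k_1]$ is counted $n$ times.
\end{proof}

\begin{rem}\label{R:rational}
We sketch why rational polygons have wide beams and fast hitting; nothing below depends on this. Unfold $P$, and mark the preimages of the vertices and of the given point. By Masur's quadratic bound \cite{Ma}, the directions in which some saddle connection has components at most $L$ along the flow and $h$ across it have measure $O(Lh)$. For small $\varepsilon$ this gives wide beams. It also shows that the distributions of the renormalized surfaces are tight, and that their limits give full measure to surfaces whose flow is minimal. Applying minimality at two preimages that differ by a reflection gives fast hitting.
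\end{rem}

\section{Lines avoiding a one dimensional set}

This section makes no reference to billiards. A line $\ell$ is the graph of an affine function $u=\ell(p)$, and distances from points to lines are measured vertically. Fix $C,K\ge1$, $c>0$, and disjoint closed intervals $J_1,J_2\subset[-2,2]$. Implied constants depend only on these.

\begin{defn}
A pair $(Y,w)$ is \emph{$N$-admissible} if the following hold.
\begin{itemize}
\item[(A1)] $Y\subset B(0,N)$ is finite, and any disc of radius $s\ge1$ contains at most $Cs$ points of $Y$.
\item[(A2)] $w$ is a positive measure, of mass at most $CN$, on the set of lines that have slope in $[-2,2]$ and distance at least $1$ from every point of $Y$.
\item[(A3)] For $|p|\le4N$, the image of $w$ under $\ell\mapsto\ell(p)$ has a density $a(p,\cdot)$, and $\int_{|p|\le4N}\int|\partial_ua|^2\,du\,dp\le CN$.
\end{itemize}
\end{defn}

Let $Y^*$ be the set of $y\in Y$ such that, for both $i=1$ and $i=2$, the lines within $K$ of $y$ with slope in $J_i$ have $w$-measure at least $c$. Let $\Theta(y,\Lambda)$ be the set of $\tau\in[-3,3]$ such that some line of slope $\tau$ passes within $K+1$ of $y$ and has distance at least $1/2$ from every point of $Y\cap B(y,\Lambda)$.

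\begin{prop}\label{P:lines}
For every $\eta>0$ there is an integer $M$ with the following property. For every function $\Lambda:(0,1)\to[1,\infty)$ there are $\kappa_1,\dots,\kappa_M\in(0,1)$ and $N_0$ such that, if $N\ge N_0$ and $(Y,w)$ is $N$-admissible, then for some $i$ all but $\eta N$ points $y\in Y^*$ satisfy $|\Theta(y,\Lambda(\kappa_i))|\ge\kappa_i$.
\end{prop}

Set $\delta=1/100$. For real $s,s'$ and $j,k\ge2$, a residue computation gives
\begin{equation}\label{E:residue}
\int_\bR(u-s+i\delta)^{-j}\,\overline{(u-s'+i\delta)^{-k}}\,du=c_{jk}\,(s'-s+2i\delta)^{1-j-k}
\end{equation}
with $c_{jk}\ne0$. For an interval $I=[\alpha,\beta]$, let $\omega_I(p)=(p-\alpha)(\beta-p)/|I|^2$ on $I$, and let $\omega_I=0$ elsewhere.

\begin{lem}\label{L:contour}
Let $I,I'$ be intervals whose intersection $J$ has positive length. Set $\varrho=1$ if one of them contains the other, and $\varrho=|J|^2/(|I||I'|)$ otherwise. Let $d$ be a real affine function, and let $\Delta_-\le\Delta_+$ be the values of $1+|d|$ at the endpoints of $J$. Then for $n\in\{1,3\}$,
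$$\Big|\int_J\omega_I^n\,\omega_{I'}^n\,(d+2i\delta)^{-5}\,dp\Big|\lesssim|J|\,\varrho^n\,\Delta_-^{\,n-4}\,\Delta_+^{-n-1}.$$
\end{lem}

\begin{proof}
Parameterize $J$ by $t\in[0,1]$, so that $d=d_0(1-t)+d_1t$ with $|d_0|\le|d_1|$. The integrand is a rational function of $t$. Move the contour to a semicircle with diameter $[0,1]$ on which $\Im d\ge0$; no pole is crossed. On this semicircle $t$ and $1-t$ are orthogonal, so
$$|d+2i\delta|^2\ge(d_0^2+4\delta^2)|1-t|^2+(d_1^2+4\delta^2)|t|^2 .$$
Also $|\omega_I\omega_{I'}|\lesssim\varrho\,|t||1-t|$ there. The half of the semicircle near $0$ therefore contributes at most a constant times
$$|J|\varrho^n\int_0^\infty \frac{s^n\,ds}{(\Delta_-+\Delta_+s)^5}\lesssim|J|\,\varrho^n\Delta_-^{\,n-4}\Delta_+^{-n-1}.$$
The other half contributes $O(|J|\varrho^n\Delta_+^{-5})$, which is no larger.
\end{proof}

From now on $(Y,w)$ is $N$-admissible, and $\ell,\ell'$ denote lines as in (A2). The \emph{neighbors} of $\ell$ are the points of $Y$ within $K+1$ of $\ell$. A \emph{gap} of $\ell$ is an interval between two consecutive abscissae of neighbors. Given $\ell$ and $\ell'$, write $\Delta=1+|\ell-\ell'|$, and for $I=[\alpha,\beta]$ set
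$$e(I)=|I|\,\Delta(\alpha)^{-2}\Delta(\beta)^{-2}.$$
Since $\ell-\ell'$ is affine, for intervals $J\subset I$ we have
\begin{equation}\label{E:extrapolate}
\max_I\Delta\lesssim\frac{|I|}{|J|}\max_J\Delta .
\end{equation}
For $1\le G<L\le\infty$, define
$$\cG(G,L)=\iint\sum_Ie(I)\,dw(\ell)\,dw(\ell'),$$
where the sum is over the gaps $I$ of $\ell$ with $G<|I|\le L$.

The next lemma says that gaps of all lengths share a single energy budget.

\begin{lem}\label{L:gaps}
$\cG(1,\infty)\lesssim N$.
\end{lem}

\begin{proof}
For each gap $I=[\alpha,\beta]$ of $\ell$ with $|I|>1$, choose neighbors above $\alpha$ and $\beta$, using a fixed ordering of $Y$. Let $s_I$ be the affine function whose graph joins them. On $I$ we have $|s_I-\ell|\le K+1$. Set
$$g(p,u)=\int\sum_I\omega_I(p)\,(u-s_I(p)+i\delta)^{-3}\,dw(\ell).$$
Integrate by parts in $u$, and use the identity
$$6\int_0^1\frac{t(1-t)\,dt}{((1-t)A+tB)^4}=\frac1{A^2B^2},$$
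valid for $A,B$ in the upper half plane. With $d=\ell'-s_I$, this gives
$$\iint g\,\partial_ua\,du\,dp=\frac12\iint\sum_I\frac{|I|}{(d(\alpha)+i\delta)^2\,(d(\beta)+i\delta)^2}\,dw(\ell)\,dw(\ell').$$
By (A2), $|d(\alpha)|\ge1$ and $|d(\beta)|\ge1$. So every term has argument at most $4\delta$ in absolute value, and its real part is $\gtrsim e(I)$. By (A3),
$$\cG(1,\infty)\lesssim\sqrt N\,\|g\|_2 .$$
Since $\cG(1,\infty)$ is finite, it now suffices to show that $\|g\|_2^2\lesssim\cG(1,\infty)$.

Expand $\|g\|_2^2$ using \eqref{E:residue}. By Lemma \ref{L:contour} with $n=1$, a gap $I$ of $\ell$ and a gap $I'$ of $\ell'$ contribute $O(|J|\varrho\,\Delta_-^{-3}\Delta_+^{-2})$. Here we may take $\Delta_\pm$ to be the values of $\Delta$ at the endpoints of $J=I\cap I'$, because $s_{I'}-s_I=\ell'-\ell+O(1)$ on $J$.

If $I\subset I'$, the contribution is $O(e(I))$, and likewise if $I'\subset I$. Otherwise, each endpoint of $J$ is an endpoint of one of the two gaps. Say the endpoint where $\Delta=\Delta_-$ belongs to $I$. Then \eqref{E:extrapolate} gives
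$$e(I)\gtrsim\frac{|J|^2}{|I|}\,\Delta_-^{-2}\Delta_+^{-2}\ge|J|\varrho\,\Delta_-^{-3}\Delta_+^{-2}.$$
A gap of one line is contained in at most one gap of the other, and partially overlaps at most two. So each $e(I)$ is charged $O(1)$ times, and the bound follows.
\end{proof}

A \emph{flag} is a pair $(y,\ell)$ with $y\in Y$ within $K$ of $\ell$. The \emph{mass} of a set of such pairs is its measure for the product of counting measure and $w$. We note that
\begin{equation}\label{E:flags}
\int\#\{\text{neighbors of }\ell\}\,dw(\ell)\lesssim N .
\end{equation}
To see this, let $y=(p_y,u_y)$ and consider the box $|p-p_y|\le1/4$, $|u-u_y|\le K+2$. In this box $a$ vanishes along $u=u_y$. So the measure of the lines within $K+1$ of $y$ is at most a constant times the $L^2$ norm of $\partial_ua$ on the box. The boxes have bounded overlap, and \eqref{E:flags} follows from Cauchy-Schwarz.

Let $G\ge1$ and $1\le E\le L$ with $G<L$, and cut the plane into vertical \emph{slabs} of width $L$. The \emph{span} of $\ell$ in a slab is the convex hull of the abscissae of its neighbors in that slab. We call a span
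\begin{itemize}
\item \emph{short} if its length is less than $E$,
\item \emph{sparse} if it is not short and at least half of it is covered by gaps longer than $G$,
\item \emph{dense} otherwise.
\end{itemize}
A flag $(y,\ell)$ has the type of the span of $\ell$ in the slab of $y$. We treat the three types in turn.

\begin{lem}\label{L:sparse}
The sparse flags have mass $O\big(\sqrt{N\,\cG(G,L)}\big)$.
\end{lem}

\begin{proof}
Write $3I$ for the interval concentric with $I$ and three times as long. Set
\begin{align*}
g(p,u)&=\int\sum_{I}\omega_{3I}(p)^3\,(u-\ell(p)+i\delta)^{-3}\,dw(\ell),\\
\Phi(p,u)&=\sum_{y\in Y}1_{\{|p-p_y|\le1/4\}}\,(u-u_y+i\delta)^{-2},
\end{align*}
where $I$ runs over the sparse spans of $\ell$. By \eqref{E:residue} and (A1), $\|\Phi\|_2^2\lesssim N$.

Again by \eqref{E:residue}, $\langle g,\Phi\rangle/c_{32}$ is an integral of the terms
$$\omega_{3I}(p)^3\,(u_y-\ell(p)+2i\delta)^{-4},\qquad |p-p_y|\le1/4 .$$
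Here $|u_y-\ell(p)|\ge1/2$, so all terms have nonnegative real part. The real part is $\gtrsim1$ when $(y,\ell)$ is a flag with span $I$. Thus the sparse flags have mass $O(\sqrt N\|g\|_2)$.

We bound $\|g\|_2^2$ using Lemma \ref{L:contour} with $n=3$. Let $I,I'$ be sparse spans of $\ell,\ell'$, say with $|I|\le|I'|$, and let $J=3I\cap3I'$. By \eqref{E:extrapolate}, their contribution is at most a constant times
$$|J|\Big(\frac{|J|}{|I|}\Big)^3\Delta_+^{-4}\lesssim|I|\,\big(\max_I\Delta\big)^{-4}\le2\sum_\Gamma e(\Gamma),$$
where $\Gamma$ runs over the gaps of $\ell$ in $I$ that are longer than $G$. Each $3I$ meets $O(1)$ of the intervals $3I'$, since $\ell'$ has at most one span in each slab. Hence $\|g\|_2^2\lesssim\cG(G,L)$.
\end{proof}

\begin{lem}\label{L:short}
Suppose $N\ge L^4$. Let $Y'$ be the set of $y\in Y$ such that $B(y,\Lambda)$ lies in a single slab and $|\Theta(y,\Lambda)|<\kappa$. The short flags $(y,\ell)$ with $y\in Y'$ have mass $O(\sqrt{\kappa E}\,N)$.
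\end{lem}

\begin{proof}
Let $p_j$ be the central abscissae of the slabs that meet $Y$. In the $j$-th slab, describe a line by its height $u$ at $p_j$ and its slope $\tau$. Let $\psi$ be a smooth probability density supported in $(-1/8,1/8)$, and set
$$w_j(u,\tau)=\int\psi(u-\ell(p_j))\,L\psi(L(\tau-\tau_\ell))\,dw(\ell),$$
where $\tau_\ell$ is the slope of $\ell$. We call $(u,\tau)$ a \emph{perturbation} of $\ell$ if $|u-\ell(p_j)|<1/8$ and $|\tau-\tau_\ell|<1/(8L)$. A perturbation stays within $1/4$ of $\ell$ over the slab.

We claim that $\sum_j\|\partial_uw_j\|_2^2\lesssim N$. Let $\hat a(p,\xi)=\int e^{-i\xi\ell(p)}\,dw(\ell)$. Then
$$\hat w_j(\xi,\zeta)=\hat\psi(\xi)\,\hat\psi(\zeta/L)\,\hat a(p_j+\zeta/\xi,\xi).$$
So, up to a constant, the sum in question equals
$$\iint|\xi|^3\,|\hat\psi(\xi)|^2\,|\hat a(p,\xi)|^2\sum_j\big|\hat\psi(\xi(p-p_j)/L)\big|^2\,d\xi\,dp .$$
The inner sum is $O(1+1/|\xi|)$, so the range $|p|\le4N$ contributes $O(N)$ by (A3). For $|p|>4N$ we use $|\hat a|\le CN$. Each of the $O(N)$ slabs then contributes $O(N^2\int_N^\infty(L/p)^4\,dp)$, for a total of $O(L^4)$. This proves the claim.

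The function $w_j$ vanishes at every line through a point of $Y$ in the $j$-th slab. Let $\Omega_j$ be the set of lines within $K+1$ of such a point. The Poincar\'e inequality in the variable $u$ gives $\sum_j\int_{\Omega_j}w_j^2\lesssim N$.

For $y\in Y'$ in the $j$-th slab, let $\Omega(y)\subset\Omega_j$ be the set of perturbations of the lines $\ell$ for which $(y,\ell)$ is a short flag. These flags have mass at most $\int_{\Omega(y)}w_j$. The lines of $\Omega(y)$ have slopes in $\Theta(y,\Lambda)$, so $\Omega(y)$ has area $O(\kappa)$.

If $\Omega(y)$ meets $\Omega(y')$, with $y'$ in the same slab, then $y$ and $y'$ are both neighbors of a line whose span is short. Thus $|y-y'|\lesssim E$. By (A1), the sets $\Omega(y)$ for a given slab have overlap $O(E)$. Cauchy-Schwarz now gives
$$\sum_{y\in Y'}\int_{\Omega(y)}w_j\lesssim(\kappa N)^{1/2}(EN)^{1/2}.\qedhere$$
\end{proof}

Cut the $p$-axis into \emph{cells} of length $E$. Given $\gamma\in(0,1)$, call a flag $(y,\ell)$ \emph{rich} if $\ell$ has at least $\gamma E$ neighbors above the cell containing $p_y$.

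\begin{lem}\label{L:dense}
The dense flags that are not rich have mass $O(\gamma GN)$. Moreover, if $E$ is large in terms of $\gamma$, then $O_\gamma(N/E)$ points of $Y$ belong both to a rich flag with slope in $J_1$ and to a rich flag with slope in $J_2$.
\end{lem}

\begin{proof}
Above a dense span $I$ there are at least $|I|/(2G)$ neighbors. The span meets at most $3|I|/E$ cells, so it carries at most $3\gamma|I|$ flags that are not rich. The first claim now follows from \eqref{E:flags}.

For the second claim, cover the points in question by squares from a grid of side $E$. For such a square $Q$, let $Q'$ be a concentric square, larger by a constant factor, that contains all the neighbors counted by the rich flags at points of $Q$. Each $Q'$ contains at least $\gamma E$ points of $Y$, so there are $O(N/(\gamma E))$ squares. It suffices to show that each $Q$ contains $O_\gamma(1)$ of our points.

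Consider the lines of the rich flags at points of $Q$. Call two of them \emph{aligned} if they have more than $\gamma'E$ common neighbors in $Q'$. If $n$ of them are pairwise not aligned, then by (A1)
$$n\gamma E-n^2\gamma'E\le\#(Y\cap Q')\lesssim E .$$
So for $\gamma'$ small enough in terms of $\gamma$, a maximal family of pairwise non-aligned lines has $O(1/\gamma)$ members.

By (A1), two aligned lines have common neighbors whose abscissae differ by $\gtrsim\gamma'E$. Hence they are within $O_\gamma(1)$ of each other over $Q'$, and their slopes differ by $O_\gamma(1/E)$. It follows that each of our points in $Q$ is within $O_\gamma(1)$ of two members of the maximal family whose slopes differ by at least half the distance from $J_1$ to $J_2$. These points therefore lie in $O_\gamma(1)$ discs of radius $O_\gamma(1)$, and we conclude by (A1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:lines}]
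We may assume $\eta<1$, and it suffices to obtain $O(\eta N)$ exceptional points. Let $M=\lceil\eta^{-2}\rceil$ and $G_1=1$. Given $G_i$, set $\gamma_i=\eta/G_i$, and choose $E_i\geq 1$ so large that the count in Lemma \ref{L:dense} is at most $\eta N$. Then set
$$\kappa_i=\eta^2/E_i,\qquad L_i=\Lambda(\kappa_i)/\eta+E_i+G_i,\qquad G_{i+1}=L_i .$$
Let $N_0=L_M^4$.

By Lemma \ref{L:gaps}, there is an $i$ with $\cG(G_i,L_i)\lesssim\eta^2N$. We use the parameters with this index. By averaging over translations, we may place the slabs so that only $O(\eta N)$ points of $Y$ are within $\Lambda(\kappa_i)$ of the boundary of a slab. Discard these points, and also those that have rich flags with slopes in both $J_1$ and $J_2$.

Let $y\in Y^*$ be a remaining point with $|\Theta(y,\Lambda(\kappa_i))|<\kappa_i$. It carries flags of mass at least $c$ that are not rich. Each of them is sparse, short or dense. By Lemmas \ref{L:sparse}, \ref{L:short} and \ref{L:dense}, the total mass of these flags over all such $y$ is $O(\eta N)$. Hence there are $O(\eta N)$ such points.
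\end{proof}

\section{Proof of Theorem \ref{T:graph}}

Suppose that a map $x\mapsto y(x)$ as in Theorem \ref{T:graph} exists. There are countably many choices of constants in Definition \ref{D:near}. By Lusin's theorem we may therefore restrict the map to a compact set $A$ of positive area on which it is continuous, and on which the constants for both directions of near illumination do not depend on $x$.

We may also assume that $A\subset U$ and $y(A)\subset V$, where $U$ and $V$ are discs of radius $\rho\le1$ whose concentric dilates $100U$ and $100V$ have closure in the interior of $P$. Below, $\varepsilon$ and $K$ are the constants with which $x$ nearly illuminates $y(x)$. We write $c_1,c_2,\dots$ for positive constants that do not depend on the scale.

Let $\sigma$ be an oriented chord of $U$, and let $r=2^{-k}$ be small. Let $\cA_k(\sigma)$ be the set of clear vectors whose trajectory, at some time $|s|\le2T$, is within $4r$ of the midpoint of $\sigma$ and makes an angle at most $r$ with $\sigma$. These vectors are swept out in time $O(T)$ from a cross section of flux $O(r^2)$. So
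\begin{equation}\label{E:family}
m(\cA_k(\sigma))\lesssim r,\qquad\text{and}\qquad\sigma\subset D_v(R)\ \text{ for all }v\in\cA_k(\sigma).
\end{equation}

Divide the circle of unoriented directions into finitely many arcs of length at most $\min(1/(4K),1/10)$.

\begin{lem}\label{L:chord}
For arbitrarily large $k_1$ there are a chord $\sigma$, two arcs at distance at least $1/(2K)$, and at least $c_1k_1$ integers $k\le k_1$ with the following property. For a set of $x\in\sigma\cap A$ of length at least $c_1$, the vectors in $\cA_k(\sigma)$ whose track passes through $B(y(x),Kr)$ with a direction in each of the two arcs have measure at least $c_1r$.
\end{lem}

\begin{proof}
For $x\in A$, let $\sigma(x,\theta)$ be the chord through $x$ in direction $\theta$. Let $r\,q_k(x,\theta)$ be the measure of the vectors in $\cA_k(\sigma(x,\theta))$ whose track $K$-crosses $B(y(x),Kr)$. By \eqref{E:family}, $q_k\lesssim1$.

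A clear vector whose track meets $B(x,r)$ belongs to $\cA_k(\sigma(x,\theta))$ for an interval of $\theta$ of length $2r$. By near illumination, $\int q_k(x,\theta)\,d\theta\gtrsim1$ for all large $k$.

Integrate over $x\in A$ and sum over $k\le k_1$. By Fubini's theorem, there is a chord $\sigma$ with $\sum_{k\le k_1}\int_{\sigma\cap A}q_k\gtrsim k_1$. Splitting $q_k$ according to the pair of arcs loses only a constant factor. The lemma follows because $q_k$ is bounded.
\end{proof}

Passing to a subsequence of the $k_1$, we fix the two arcs. Choose Euclidean coordinates $(p,u)$ centered at the center of $V$ in which the arcs give disjoint closed intervals of slopes $J_1,J_2\subset[-3/2,3/2]$. The chord $\sigma$ may depend on $k_1$, but none of our constants will.

Let $Z=y(\sigma\cap A)$, and let $\mu$ be the image under $y$ of length on $\sigma\cap A$.

\begin{lem}\label{L:regular}
For every disc $B$ of radius $s$ we have $\mu(B)\lesssim s$. For $r\le s\le1$, the set $Z\cap B$ is covered by $O(s/r)$ discs of radius $r$.
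\end{lem}

\begin{proof}
Since $y(x)$ nearly illuminates $x$, Lemma \ref{L:cover} shows that $\sigma\cap y^{-1}(B)$ is covered by $O(1)$ segments of length $2s$. This gives the first claim. These segments are covered by $O(s/r)$ discs of radius $r$. Since $x$ nearly illuminates $y(x)$, a second application of Lemma \ref{L:cover} gives the other claim.
\end{proof}

Fix a large $k$ among those given by Lemma \ref{L:chord}, and let $N=\rho/r$. Let $Y$ be a maximal $1/100$-separated subset of the dilate $r^{-1}Z$. By Lemma \ref{L:regular}, $Y$ satisfies (A1).

We now define $w$. Choose nonnegative smooth functions $\alpha,\beta,H$ as follows.
\begin{itemize}
\item $\alpha=1$ on $[-2,2]$, and $\alpha$ is supported in $[-3,3]$.
\item $\beta$ has integral $1$ and is supported in $[-1,1]$.
\item $H$ is a function of a line. It equals $1$ on lines that meet $2V$ with slope in $[-3/2,3/2]$, and it is supported on lines that meet $3V$ with slope in $[-2,2]$.
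\end{itemize}
For $v\in\cA_k(\sigma)$ and $|t|\le r$, consider each chord of $100V$ traced by the trajectory $s\mapsto D_v(s,t)$. Let $\ell$ be its line, and let $s_0$ be the time at its midpoint. Give $\ell$ the weight
$$r^{-2}\,H(\ell)\,\alpha(s_0/T)\,\beta(t/r)\,dt\,dm(v).$$
Let $w$ be the image of the resulting measure on lines under dilation by $1/r$.

\begin{lem}\label{L:admissible}
The pair $(Y,w)$ is $N$-admissible, with a constant that does not depend on $k$ or $\sigma$.
\end{lem}

\begin{proof}
By \eqref{E:convex} and \eqref{E:family}, $D_v(R)$ is disjoint from $Z$ for all $v\in\cA_k(\sigma)$. Our lines come from points of $R$ at distance at least $99r$ from its boundary. So after dilation they have distance at least $1$ from $Y$.

If $z=(p,u)$ and $|p|\le4\rho$, then
$$a(z/r)=\frac1r\int_{\cA_k(\sigma)}\ \sum_{D_v(s,t)=z}\alpha(s_0/T)\,\beta(t/r)\,h(z,\theta_v(s,t))\,dm(v).$$
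Here $h(z,\theta)$ is the product of $|\cos\theta|$, the value of $H$ on the line through $z$ in direction $\theta$, and a cutoff that equals $1$ on $20V$ and is supported in $30V$. The integral of the right side over $z$ is $O(r^{-1}m(\cA_k(\sigma))\,Tr)=O(1)$. It follows that $w$ has mass $O(N)$, which completes (A2).

Replace $\alpha(s_0/T)$ by $\alpha(s/T)$ in this formula. The result is $r^{-1}F$, with $F$ as in Lemma \ref{L:energy}. The function $s_0$ is locally constant in $(s,t)$, and $|s-s_0|\lesssim1$. So the replacement changes the gradient of each term in the sum by $O(1/(Tr))=O(1)$. The total change in the gradient is therefore pointwise $O(r^{-1}F')$, where $F'$ is another function as in Lemma \ref{L:energy}, defined with wider bump functions.

The Dirichlet integral is invariant under dilation. Hence the integral in (A3) is $O(r^{-2}m(\cA_k(\sigma)))=O(N)$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{T:graph}]
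We apply Proposition \ref{P:lines} with $K'=3(K+2)$ in place of $K$, and with $c=c_1$.

Let $x$ be one of the points given by Lemma \ref{L:chord}, and let $y\in Y$ be within $1/100$ of $y(x)/r$. For $i=1,2$, the lines within $K'$ of $y$ with slope in $J_i$ have $w$-measure at least $r^{-2}\cdot r\cdot c_1r=c_1$. Thus $y\in Y^*$.

By Lemma \ref{L:regular}, each point of $Y$ arises in this way from a set of $x$ of length $O(r)$. So we can fix $\eta>0$ such that any $\eta N$ points of $Y$ account for a set of $x$ of length at most $c_1/2$. Let $M$ be given by Proposition \ref{P:lines}.

For each $\kappa\in(0,1)$, let $n(\kappa)\ge2$ be an integer to be chosen, and set $\Lambda(\kappa)=2^{n(\kappa)}+1$. Define the sets $Z(n,k,\tau)$ of Lemma \ref{L:porous} using the constant $K'+3$. Since $Y$ is $1/100$-dense in $r^{-1}Z$, for $x$ and $y$ as above we have
$$\tau\in\Theta(y,\Lambda(\kappa))\quad\Longrightarrow\quad y(x)\in Z(n(\kappa),k,\tau).$$
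Hence for each sufficiently large $k$ given by Lemma \ref{L:chord}, Proposition \ref{P:lines} provides an index $i\le M$ with
$$\int_{-3}^3\mu\big(Z(n(\kappa_i),k,\tau)\big)\,d\tau\ge\frac{c_1\kappa_i}2 .$$
When $k_1$ is large, the same index $i$ occurs for at least $c_1k_1/(2M)$ values of $k$ in $[n(\kappa_i),k_1]$. By Lemma \ref{L:regular} we may apply Lemma \ref{L:porous}, and we get
$$\frac{c_1^2\,\kappa_i}{4M}\le C'\,\frac{\log n(\kappa_i)}{n(\kappa_i)} .$$
The constants $c_1$, $M$ and $C'$ do not depend on the function $n(\cdot)$. So we may choose $n(\kappa)$ at the outset so large that this inequality fails for every $\kappa$. This contradiction proves Theorem \ref{T:graph}.
\end{proof}

\end{document}
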